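# First-Order Quantum and Thermal Transitions and an Exact Tricritical Point in a Two-Dimensional Atom-Molecule Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard model of atoms and Feshbach molecules on the square lattice has a first-order transition that survives at positive temperature. The result holds for arbitrary positive hoppings, repulsions and conversion amplitude. The transition separates a dilute gas from a locally coherent atom-molecule liquid, and its zero-temperature line ends at a detuning $\delta_*$ that we determine exactly. For symmetric couplings, $\delta_*=2g^2/U-U-4t$. Just below $\delta_*$, the density jump is asymptotically linear in $\delta_*-\delta$, with a slope fixed by a three-body variational problem. For $\delta\ge\delta_*$, the transition out of the vacuum is continuous. The proof is a Peierls argument based on strong subadditivity. It requires neither reflection positivity nor a gap in the liquid.

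## I. Introduction

A Feshbach resonance converts pairs of atoms coherently into molecules, which locks the phases of the two fields and gives rise to molecular and mixed condensates [1,2]. De Forges de Parny and Rousseau [1] studied this system on the square lattice by mean-field theory and by quantum Monte Carlo simulations of up to $14\times14$ sites. They concluded that the transition from the mixed condensate to the vacuum, or to the Feshbach insulator, is always first order. They also saw a discontinuity at positive temperature, but could not decide whether it was a true first-order transition.

A mechanism for such a transition is known. Two-body attraction balanced by higher-order repulsion produces a self-bound liquid [3,4]. Near a zero of the two-body interaction, atom-molecule repulsion supplies an effective three-body force [5]. The resulting quantum tricritical point and its thermal phase diagram have been described by effective theories [6,7], and coexistence has been simulated in two-dimensional Bose mixtures [8].

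Rigorous work gives the energy of dilute gases with three-body repulsion [9] and cubic-quintic mean-field limits [10]. Energy asymptotics, however, cannot distinguish a density jump from a steep continuous rise. The usual proofs of a jump rely on a small quantum perturbation of a classical lattice system [11], on reflection positivity [12], or on Kac interactions [13]. The liquid considered here has none of these features.

In this paper we prove that the jump is real in the full quantum model, at zero and at small positive temperature. We also show that the first-order character of the vacuum transition ends at an exactly computable detuning. All couplings are fixed, and the only small parameter is the distance to that detuning.

Section II presents the Hamiltonian and the theorem. Section III develops the few-body methods, which Sec. IV applies to the ground-state energy. Section V proves the density jump, and Sec. VI concludes.

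## II. Atom-molecule Hamiltonian

We use the Hamiltonian of Ref. [1] on a square torus $\Lambda$, with $t_a,t_m,U_a,U_m,U_{am},g>0$. After the substitution $m_x\to-m_x$ it reads

$$
\begin{aligned}
&-\sum_{\langle xy\rangle}(t_aa_x^\dagger a_y+t_mm_x^\dagger m_y+\text{H.c.})-g\sum_x(m_x^\dagger a_x^2+\text{H.c.})\\
&+\sum_x\Big[\tfrac{U_a}2n^a_x(n^a_x-1)+\tfrac{U_m}2n^m_x(n^m_x-1)+U_{am}n^a_xn^m_x+(U_a+\delta)n^m_x-\mu N_x\Big],
\end{aligned}
$$

where $N_x=n^a_x+2n^m_x$. Put $N=\sum N_x$, $N_m=\sum n^m_x$, $\kappa=2g/U_a$ and $Q_x=a_x^2-\kappa m_x$. Completing the squares turns the Hamiltonian into

$$H_\nu=H_0-\lambda N_m-\nu N,\qquad H_0=K+\sum_xW_x\ge0,$$

with

$$K=\sum_{\langle xy\rangle}\big[t_a(a_x-a_y)^\dagger(a_x-a_y)+t_m(m_x-m_y)^\dagger(m_x-m_y)\big],$$

$$W_x=\tfrac{U_a}2Q_x^\dagger Q_x+U_{am}n^a_xn^m_x+\tfrac{U_m}2n^m_x(n^m_x-1).$$

The two control parameters are

$$\nu=\mu+4t_a,\qquad \lambda=\delta_*-\delta,\qquad \delta_*=\frac{2g^2}{U_a}-U_a-8t_a+4t_m. \tag{1}$$

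The pressure $p_\Lambda(\nu)=T|\Lambda|^{-1}\ln\operatorname{Tr}e^{-H_\nu/T}$ is convex and nonnegative. Its thermodynamic limit $p$ exists because the on-site energy grows quadratically. The one-sided derivatives $p'_\pm$ are densities. At $T=0$, $-p$ is the ground-state energy per site.

Let $F(x,y,z)$ be a symmetric, translation-invariant function of three sites, and let $G$ be a function of one site. With $e$ running over the two unit vectors, define

$$
\begin{aligned}
\mathcal E(F,G)={}&\frac{t_a}2\sum_{e,y,z}|F(e,y,z)-F(0,y,z)|^2+\frac{t_a+t_m}{\kappa^2}\sum_{e,y}|G(y+e)-G(y)|^2\\
&+\frac{U_a}2\sum_y|F(y,0,0)-G(y)|^2+\frac{U_{am}}{\kappa^2}|G(0)|^2 .
\end{aligned}
$$

The three-body constant $b$ is the infimum of $\mathcal E$ over pairs for which $F(0,\cdot,\cdot)-1$ and $G-1$ have finite support. The Sobolev inequality on $\mathbb Z^4$ gives $|F(0,0,0)-1|^2\le C\mathcal E$, and the last two terms give $|F(0,0,0)|^2\le C\mathcal E$. Hence $b>0$. Lowering $G(0)$ slightly from $1$ shows that $b$ is strictly below its coherent-state value $U_{am}/\kappa^2$.

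Set

$$\rho_*=\frac{\lambda}{2b\kappa^2},\qquad \nu_*=-\frac{\lambda^2}{4b\kappa^4},$$

so that

$$bn^3-\lambda n^2/\kappa^2-\nu_*n=bn(n-\rho_*)^2. \tag{2}$$

**Theorem.** Fix any positive $t_a,t_m,U_a,U_m,U_{am},g$.

**(a)** If $\delta\ge\delta_*$ and $T=0$, then $p=0$ for $\nu\le0$, and $0<p'_\pm(\nu)\le C\sqrt\nu$ for small $\nu>0$.

**(b)** For every $\eta\in(0,\frac12)$ there is $\lambda_0>0$ with the following property. If $0<\lambda<\lambda_0$ and $0\le T\le\lambda^2/(\ln\lambda)^2$, there is a chemical potential $\nu_c$ such that

$$|\nu_c-\nu_*|\le\eta|\nu_*|,\qquad p'_-(\nu_c)\le\eta\rho_*,\qquad |p'_+(\nu_c)-\rho_*|\le\eta\rho_* .$$

In (b), the thermodynamic limit is taken at fixed $\lambda$ and $T$.

For the symmetric couplings of Ref. [1], Eq. (1) gives $\delta_*/U=0.04$ at $(t/U,g/U)=(0.06,0.8)$, and $\delta_*/U=-0.56$ at $(0.07,0.6)$.

Below, $c$ and $C$ are positive constants that depend only on the fixed couplings. Further dependence is shown by a subscript or stated.

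## III. Methods

### A. Estimates in a box

A *box* is a rectangle whose sides are powers of two, with side ratio at most 2. A superscript $Y$ on an operator means that only the terms supported in $Y$ are kept. Cutting bonds lowers the energy, as in the box method of Ref. [14].

In a box $B$, put

$$A=|B|^{-1/2}\sum_xa_x,\qquad N_+=\sum_xn^a_x-A^\dagger A,\qquad n=N/|B| .$$

We use the standard discrete Poincaré and Sobolev inequalities. For a mean-zero function $f$ on $B$, possibly vector valued,

$$\|f\|_2^2\le C|B|\,\|\nabla f\|_2^2,\qquad \|f\|_\infty^2\le C\ln(2|B|)\,\|\nabla f\|_2^2 .$$

On $B\times B$ the first inequality also holds, together with $\|f\|_4\le C\|\nabla f\|_2$.

**Lemma 1.** In the $N$-particle sector of any box,

$$H_0\ge c|B|^{-2}(N-C), \tag{3}$$

$$H_0\ge cN\min(n^2,1)\quad\text{if }N\ge C, \tag{4}$$

$$N_+\le C|B|H_0. \tag{5}$$

Moreover, every vector $\Psi$ in this sector satisfies

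$$\big|\kappa\langle N_m\rangle^{1/2}-|B|^{-1/2}\|A^2\Psi\|\big|^2\le CN\ln(2|B|)\langle H_0\rangle. \tag{6}$$

*Proof.* If $N_x\ge3$, a vector annihilated by $a_xm_x$ and $m_x^2$ is purely atomic, and then $Q_x$ does not annihilate it. Since $W_x$ grows quadratically, $W_x\ge cN_x^2$ on these sectors. Checking the sectors $N_x\le2$ directly, we also have $n^m_x\le C(W_x+n^a_x)$.

For a function $f$ on $B^3$, apply the Poincaré and Sobolev inequalities in $(y,z)$ at fixed $x$. This gives

$$\|f\|^2\le C|B|^2\Big(\|\nabla f\|^2+\sum_x|f(x,x,x)|^2\Big).$$

Now group the atoms into disjoint triples. The quantity $(n^a_x-2)_+$ is at least the number of triples located entirely at $x$. Therefore $H_0\ge c|B|^{-2}(\sum n^a_x-2)$. Together with the bound on $n^m_x$, this proves (3).

For (4), sum (3) over a tiling by the smallest boxes that contain at least $2C$ particles on average. Equation (5) is the Poincaré inequality.

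For (6), apply the supremum bound to $y\mapsto a_xa_y\Psi$, and then apply the Poincaré inequality in $x$ to its mean. The result is

$$\sum_x\|(a_x^2-A^2/|B|)\Psi\|^2\le CN\ln(2|B|)\langle K\rangle.$$

Finally use $\kappa m_x=a_x^2-Q_x$. ∎

### B. Correlated trial states

**Lemma 2.** Let $\rho\to0$, and let the power of two $R$ tend to infinity slowly enough. Let $Y$ be tiled by $R\times R$ squares, and let $\psi$ be a field with $|\psi|^2=O(\rho)$ and $|\nabla\psi|^2=O(\rho^3)$. Then there is a state $\Xi$ on $Y$ with

$$\langle H_0\rangle=t_a\sum|\nabla\psi|^2+b\sum|\psi|^6+o(\rho^3|Y|),$$

$$\langle N_m\rangle=\kappa^{-2}\sum|\psi|^4+o(\rho^2|Y|),\qquad \sum_x\|(a_x-\psi_x)\Xi\|^2=o(\rho^2|Y|).$$

Each boundary site of $Y$ is in the coherent state with amplitudes $(\psi_x,\psi_x^2/\kappa)$.

*Proof.* First fix $R$ and an admissible pair $(F,G)$, and write $\Omega$ for the vacuum. In each square, define a three-particle vector $\varphi$ by

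$$\langle\Omega,a_xa_ya_z\varphi\rangle=F(x,y,z)-1,\qquad \kappa\langle\Omega,a_ym_x\varphi\rangle=G(y-x)-1$$

when all the sites are interior, and by zero otherwise.

Let $\psi_0$ be one value of $\psi$ in the square. Normalize $\Omega+\psi_0^3\varphi$ and displace it by $(\psi_x,\psi_x^2/\kappa)$. Let $\Xi$ be the product of these states over all squares.

In the displaced frame, up to errors $O_R(\rho^2)$, the operators $\nabla a$, $\nabla m$, $Q$, $am$ and $m^2$ produce respectively

$$(\nabla\psi)\Omega+\psi_0^3\nabla a\,\varphi,\qquad \psi_0^3\nabla m\,\varphi,\qquad \psi_0^3Q\varphi,\qquad \psi_0^3(\Omega/\kappa+am\,\varphi),\qquad 0 .$$

The two terms in the first vector are orthogonal. The energy of a square is therefore

$$t_a\sum|\nabla\psi|^2+|\psi_0|^6\big(R^2\mathcal E(F,G)+O(R)\big)+O_R(\rho^{7/2}).$$

The other two expectations have errors $O_R(\rho^3)$ per square. Now let $R\to\infty$ and $\mathcal E(F,G)\to b$ slowly. ∎

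### C. The matching lower bound

**Lemma 3.** Fix $N$, write $(N)_3=N(N-1)(N-2)$, and let $|B|\to\infty$. Every normalized $N$-particle vector with $\langle H_0\rangle=O(|B|^{-2})$ satisfies

$$\langle H_0\rangle\ge\frac{b(N)_3-o(1)}{|B|^2}+c\,\frac{\langle N_+\rangle}{|B|},$$

where $c$ is independent of $N$.

*Proof.* Let $\Phi_N=(A^\dagger)^N\Omega/\sqrt{N!}$. Let $E_N$ be the minimum of $\langle\Psi,H_0\Psi\rangle$ subject to $\langle\Phi_N,\Psi\rangle=1$. We first show that

$$\liminf|B|^2E_N\ge b(N)_3 . \tag{7}$$

We may assume $N\ge3$ and $E_N=O(|B|^{-2})$. For the minimizer $\Psi$, define

$$F_B(x,y,z)=\frac{|B|^{3/2}}{\sqrt{(N)_3}}\langle\Phi_{N-3},a_xa_ya_z\Psi\rangle,\qquad G_B(y;x)=\frac{\kappa|B|^{3/2}}{\sqrt{(N)_3}}\langle\Phi_{N-3},a_ym_x\Psi\rangle .$$

The function $F_B$ has mean 1, and $\|\nabla F_B\|^2\le C_N|B|$. Let $\bar F(x)$ be its mean over $(y,z)$. By the Poincaré inequality, $\bar F\to1$ in mean square. By the Sobolev inequality, the $x$-average of $\|F_B(x,\cdot,\cdot)-\bar F(x)\|_4^2$ is bounded. The $Q$ term in $H_0$ then bounds $G_B$.

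Average $F_B$ and $G_B$ over translations of all their arguments, omitting a boundary strip of width $|B|^{1/4}$. Along a subsequence, these averages converge pointwise to a translation-invariant pair $(F,G)$ with $F(0,\cdot,\cdot)-1\in\ell^4(\mathbb Z^4)$.

For any fixed range, the vectors $a_y^\dagger a_z^\dagger\Phi_{N-3}$, $m_y^\dagger\Phi_{N-3}$ and $a_y^\dagger\Phi_{N-3}$ have asymptotically the same Gram matrix as they would with $\Omega$ in place of $\Phi_{N-3}$. This holds because $\|a_y\Phi_{N-3}\|\to0$. Apply Bessel's inequality to each squared norm in $\langle H_0\rangle$, use convexity, and let the range grow. We obtain

$$(N)_3\,\mathcal E(F,G)\le\liminf|B|^2E_N .$$

In particular $G-1\in\ell^4(\mathbb Z^2)$.

It remains to compare $\mathcal E(F,G)$ with $b$. Let $\chi(x,y,z)$ be a Lipschitz cutoff of the diameter of $\{x,y,z\}$ at a large scale. Replace $F-1$ by $\chi(F-1)$, and $G-1$ by $\chi(y,0,0)(G-1)$. The two potential terms do not increase. The extra gradient terms tend to zero by Hölder's inequality, since $\|\nabla\chi\|_4$ is bounded and the $\ell^4$ tails vanish. Hence $\mathcal E(F,G)\ge b$, which proves (7).

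To retain $N_+$, consider the nonnegative quadratic form

$$q(\Psi)=\langle\Psi,H_0\Psi\rangle-E_N|\langle\Phi_N,\Psi\rangle|^2 .$$

Apply Lemma 2 with the constant field $\psi=|B|^{-1/2}$, and let $\Xi_N$ be the number components of $\Xi$. Then $|\langle\Phi_N,\Xi_N\rangle|^2\to e^{-1}/N!$ and $\langle\Xi_N,N_+\Xi_N\rangle=o(|B|^{-1})$. The total energy of $\Xi$ is $(b+o(1))|B|^{-2}$. Since $\sum_Ne^{-1}(N)_3/N!=1$, Eq. (7) and Fatou's lemma give $q(\Xi_N)=o(|B|^{-2})$.

Given the normalized vector $\Psi$ of the lemma, subtract a bounded multiple of $\Xi_N$ to obtain $\Psi'\perp\Phi_N$. By (5),

$$\langle N_+\rangle_\Psi\le C|B|\,q(\Psi')+o(|B|^{-1})\le2C|B|\,q(\Psi)+o(|B|^{-1}).$$

Finally, (5) and (6) imply $|\langle\Phi_N,\Psi\rangle|\to1$. Inserting this and (7) into the definition of $q$ proves the lemma. ∎

## IV. Ground-state energy

### A. The continuous transition for $\delta\ge\delta_*$

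Here $H_\nu\ge H_0-\nu N$, so $p=0$ for $\nu\le0$.

For small $\nu>0$, apply (3) in boxes whose area is a small multiple of $\nu^{-1/2}$. This gives $p(\nu)\le C\nu^{3/2}$. By convexity,

$$p'_+(\nu)\le p(2\nu)/\nu\le C\sqrt\nu .$$

The coherent state $(\psi,\psi^2/\kappa)$ has energy $-\nu|\psi|^2+O(|\psi|^4)$ per site. Hence $p(\nu)>0$, and so $p'_-(\nu)>0$. This proves part (a).

### B. Two energy wells for $\delta<\delta_*$

From now on $\lambda>0$, and $o(1)$ refers to $\lambda\to0$. Define

$$H=H_{\nu_*},\qquad P=H_0+\lambda N_m+\lambda^2N,\qquad \varrho_Y=\frac{N^Y}{\rho_*|Y|}.$$

Let the healing length $\xi$ be the power of two in $[1/\lambda,2/\lambda)$.

**Lemma 4.** Let $Y$ be a box whose sides have fixed ratios to $\xi$. One can add a number $o(1)$ to $H^Y/\lambda$ so that the resulting operator $e_Y$ satisfies

$$0\le\lambda N_+^Y\le Ce_Y, \tag{8}$$

$$P^Y\le C(\lambda e_Y+\lambda^3|Y|), \tag{9}$$

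$$\big(\operatorname{dist}(\varrho_Y,\{0,1\})-\epsilon\big)_+\le C_\epsilon e_Y. \tag{10}$$

Here (10) holds for each fixed $\epsilon>0$ and all sufficiently small $\lambda$. The constants may depend on the side ratios, except in (9).

*Proof.* We begin with small boxes $B$ satisfying $L_0\le\lambda|B|\le8L_0$, where $L_0\ge1$ is fixed. We claim that

$$\lambda N_m\le\tfrac12H_0+C\lambda^3|B| .$$

If $n\ge C\sqrt\lambda$, this follows from (4). Otherwise $\lambda N\ln|B|\to0$, and (6) gives $\lambda N_m\le C\lambda n^2|B|+o(1)H_0$. The first term is $O(\lambda^3|B|)$ when $n\le C\lambda$, and it is absorbed using (4) for larger $n$. The claim follows, and with it

$$P^B\le C(H^B+\lambda^3|B|). \tag{11}$$

Put $w(\varrho)=\varrho\min\{(\varrho-1)^2,1\}$. We next show that

$$H^B\ge c\lambda^3|B|\,w(\varrho_B)+cN_+^B/|B|-\big(C/L_0+o(1)\big)\lambda^3|B| . \tag{12}$$

Take a state with fixed $N$. If $\langle H^B\rangle\ge\lambda^3|B|$, then (12) follows from (11) and (5). Otherwise $N\le CL_0$ and $\langle H_0\rangle=O(|B|^{-2})$. Equations (5) and (6) then give $\kappa^2|B|\langle N_m\rangle=N(N-1)+o(1)$. Lemma 3 and identity (2) yield (12), because replacing the falling factorials by powers costs only $O(\lambda^2)$.

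Now let $L_0\to\infty$ slowly, and tile $Y$ by such small squares. Summing (11) and restoring the cut bonds gives (9).

Next, average (12) over the four patterns that pair neighboring squares into rectangles $B'$. The Poincaré inequality for the averages over the squares gives

$$N_+^Y\le C|Y|\sum_{B'}N_+^{B'}/|B'| ,$$

and (8) follows.

For large $\varrho_Y$, (10) follows from (9). It is therefore enough to consider states with fixed $N^Y$ and $\langle e_Y\rangle\to0$, and to show that $\operatorname{dist}(\varrho_Y,\{0,1\})\to0$.

In such states, (12) shows that $\operatorname{dist}(\varrho_B,\{0,1\})\to0$ in mean for a randomly chosen small square $B$. Molecules are negligible, since $\langle N_m^Y\rangle=O(1)$ by (9). We must show that different squares choose the same well.

Let two squares contain $j$ and $l$ atoms, and let $x\mapsto x'$ be the translation between them. Cauchy-Schwarz in the sectors of fixed $(j,l)$ gives

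$$2\Big|\sum_x\langle a_x^\dagger a_{x'}\rangle\Big|\le\Big\langle\sqrt{j(l+1)}+\sqrt{(j+1)l}\Big\rangle\le\Big\langle\sqrt{(2j+1)(2l+1)}\Big\rangle .$$

Therefore

$$\Big\langle\Big(\sqrt{j+\tfrac12}-\sqrt{l+\tfrac12}\Big)^2\Big\rangle\le1+\sum_x\|(a_x-a_{x'})\Psi\|^2 .$$

Averaged over pairs of squares, the right side is at most $1+4\langle N_+^Y\rangle|B|/|Y|=o(\lambda|B|)$. Thus, with probability tending to one, almost all the squares lie near the same well. Their mean density is $\varrho_Y$, which proves (10). ∎

A *cell* $\Delta$ is a square of the $\xi$-grid, and a *domino* $D$ is a pair of cells sharing a side.

We shall often use the following *splitting property*. Cut a domino into boxes whose sides have fixed ratios to $\xi$. Then $H^D$ is a sum of box energies, each at least $-o(\lambda)$, and of nonnegative bond terms. Any partial sum is therefore at most $\lambda e_D+o(\lambda)$. In particular, $e_\Delta\le e_D+o(1)$ for $\Delta\subset D$.

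## V. Thermal phase transition

Assume $0<T\le\lambda^2/(\ln\lambda)^2$. All estimates in this section are uniform in $T$ and in the size of the torus.

### A. Equilibrium states and coarse graining

The Gibbs variational principle for the operator $\ln(1/\lambda)N^Y$ bounds the entropy of any state on $Y$ by $\ln(1/\lambda)\langle N^Y\rangle+C\lambda|Y|$. Hence

$$T\mathcal S(Y)\le o(1)\big(\lambda^2\langle N^Y\rangle+\lambda^3|Y|\big). \tag{13}$$

**Lemma 5.** If a Gibbs state $\omega$ has density $\varrho\rho_*$, with $\varrho$ in a fixed compact subset of $(0,1)$, then $\nu=\nu_*+o(\lambda^2)$. Whenever $\nu=\nu_*+o(\lambda^2)$, one has $\omega(e_D)=o(1)$.

*Proof.* By (8) and (13),

$$p_\Lambda\le(\nu-\nu_*)\varrho\rho_*+o(\lambda^3).$$

The vacuum gives $p_\Lambda\ge0$. Lemma 2 with $\psi=\sqrt{\rho_*}$ gives

$$p_\Lambda\ge(\nu-\nu_*)\rho_*(1+o(1))-o(\lambda^3).$$

These three bounds imply the first claim. The second follows from $p_\Lambda\ge0$, Eqs. (9) and (13), and translation invariance. ∎

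We choose the parameters in the following order:

1. a large power of two $k$, with $\theta=k^{-4}\ll\eta$ and $h=1/\theta$;
2. a large even integer $M$;
3. a small $\lambda$.

A *block* $S$ consists of $M\times M$ cells, and we take the torus to be tiled by blocks. Blocks that share a side or a corner are *adjacent*.

Let $\hat S$ be the $3\times3$ square of blocks centered at $S$. For $\sigma\in\{0,1\}$, let $d_\sigma(S)$ be the average of $|\varrho_\Delta-\sigma|$ over the cells of $\hat S$. Call $S$ *$\sigma$-good* if $d_\sigma(S)\le\theta$, and *bad* if it is good for neither value. Adjacent good blocks have the same type, since their neighborhoods share at least four blocks.

Let $I_S$ be $2\min_\sigma d_\sigma(S)/\theta-1$, truncated to $[0,1]$. It equals 1 on bad blocks. For a suitable $c>0$,

$$\tau I_S\le\frac1{100}\sum_{D\subset\hat S}e_D+o(1),\qquad \tau=c\sqrt\theta\,M . \tag{14}$$

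To prove this, label each cell by the well nearest to $\varrho_\Delta$. If $I_S>0$, one of two cases occurs.

- The minority label occupies a fraction at least $\theta/8$ of $\hat S$. The isoperimetric inequality then gives at least $c\sqrt\theta M$ dominoes with unequal labels. In each of these, the domino or one of its cells has density at least $1/8$ away from $\{0,1\}$.
- The sum $\sum_{\Delta\subset\hat S}(\operatorname{dist}(\varrho_\Delta,\{0,1\})-\theta/4)_+$ is at least $\theta M^2$.

Thus $\sqrt\theta MI_S$ is bounded by a sum of nonnegative diagonal operators. Apply (10) with $\epsilon=1/16$ to the terms from the first case, and with $\epsilon=\theta/4$ to those from the second. The latter carry a coefficient $C_k/M$, so (14) holds for large $M$.

A *coloring* is a partition of the blocks into sets $\Gamma\ne\emptyset$, $V_0$ and $V_1$, such that $V_0$ and $V_1$ are nowhere adjacent. Write $|\Gamma|$ for the number of blocks in $\Gamma$, and $|V_\sigma|$ for the number of sites in $V_\sigma$. Let $\partial\Gamma$ consist of the blocks outside $\Gamma$ that are adjacent to it.

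Let $s(x)$ be the $\ell^\infty$ distance from $\Gamma$ in units of $\xi$, and put $Y_r=\{s\le r\}$. For an integer $r\ge M$, each layer of cells at a given distance between $1$ and $r$ contains at most $Cr|\Gamma|$ cells.

Finally, let $\omega_0$ and $\omega_1$ be the Gibbs states with densities

$$\rho_0=10\theta\rho_*,\qquad \rho_1=(1-10\theta)\rho_*,$$

and let $\nu_0<\nu_1$ be their chemical potentials. These states exist by continuity in finite volume. Lemma 5 and (10) give $\omega_\sigma(|\varrho_\Delta-\sigma|)\le11\theta$.

### B. Joining two quantum states

The next lemma bounds the free energy of a region of arbitrary shape. Its boundary error is much smaller than the interface energy $\tau$. Write

$$\mathcal F_\nu(\gamma,Y)=\gamma(H_\nu^Y)-T\mathcal S(\gamma_Y).$$

**Lemma 6.** Fix a coloring, a type $\sigma$ and an integer $r\ge M$. Define the collar and the seam by

$$\mathcal C=V_\sigma\cap\{r-h-5<s\le r\},\qquad \mathcal L=V_\sigma\cap\{r-3<s\le r-2\}.$$

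Every state $\gamma$ of finite energy satisfies

$$\mathcal F_{\nu_\sigma}(\gamma,V_\sigma\setminus Y_r)\ge-p_\Lambda(\nu_\sigma)|V_\sigma|-\lambda\mathcal R,$$

where

$$\mathcal R=C\theta r|\Gamma|+C\sum_{\Delta\subset\mathcal L}\min\{1,\gamma(|\varrho_\Delta-\sigma|)\}+C_k\sum_{D\cap\mathcal C\ne\emptyset}\gamma(e_D).$$

*Proof.* We splice $\gamma$ into $\omega=\omega_\sigma$ along the collar. Call an energy *acceptable* if it is bounded above by $\lambda\mathcal R$ with suitable constants. Errors of size $o(\lambda)$ per collar cell are acceptable. By (9), so is the replacement of $\nu_\sigma$ by $\nu_*$ on the collar.

*Step 1: measure the fields weakly.* In each collar cell, and separately in $\gamma$ and $\omega$, measure the constant mode $A$ with the Kraus operators

$$(1-y^2)^{1/2}\,y^{(A-z)^\dagger(A-z)},\qquad \frac{1-y}{1+y}=\sqrt\lambda ,$$

and outcome measure $d^2z/\pi$. This Gaussian measurement has three standard properties:

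- Averaged over $z$, it displaces $A$ by a centered complex Gaussian of variance $\sqrt\lambda$.
- Afterwards, the mean of $(A-z)^\dagger(A-z)$ is $y^2/(1-y^2)=O(\lambda^{-1/2})$.
- The law of $z$ is the Husimi distribution convolved with a Gaussian of variance $y^2/(1-y^2)$.

By the first property, the energy rises by at most $C\sqrt\lambda(\lambda+\lambda^2\langle N^\Delta\rangle)$ per cell, which is acceptable.

By the third property, $|z|$ can be coupled to the original value of $\sqrt{A^\dagger A}$ with mean-square error $O(\lambda^{-1/2})$. We also have $N-A^\dagger A=N_++2N_m$. Equations (8) and (9) therefore show that $|z|/(\xi\sqrt{\rho_*})$ differs from $\sqrt{\varrho_\Delta}$ by at most $C\gamma(e_\Delta)+o(1)$ in mean square.

Project $z/(\xi\sqrt{\rho_*})$ onto the disk of radius 2 and interpolate bilinearly between cell centers. This defines a random field $u$ for $\gamma$, and a field $u'$ for $\omega$, on the collar without its two extreme layers.

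Let $\mathfrak e(\Delta)$ be $o(1)$ plus the sum of $\gamma(e_D)$ over the dominoes in the $3\times3$ cells around $\Delta$. Write $\mathbb E$ for the average over outcomes. Then

$$\mathbb E\sup_\Delta|\xi\nabla u|^2+\lambda\,\mathbb E\sum_{x\in\Delta}\big\langle(a_x-\sqrt{\rho_*}u_x)^\dagger(a_x-\sqrt{\rho_*}u_x)\big\rangle\le C\mathfrak e(\Delta), \tag{15}$$

$$\mathbb E\sup_\Delta(|u|-\sigma)^2\le C\min\{1,\gamma(|\varrho_\Delta-\sigma|)\}+C\mathfrak e(\Delta). \tag{16}$$

To obtain (15), use the identity

$$\sum_{x\in\Delta}(a_x-z/\xi)^\dagger(a_x-z/\xi)=N_+^\Delta+(A-z)^\dagger(A-z).$$

The difference between neighboring constant modes is controlled by $N_+^D$, and the projection error is controlled by (10) with $\epsilon=1$. Equation (16) follows from the coupling above.

The same estimates hold for $u'$, with right sides $o(1)$ and $C\theta$. In addition, (10) and Lemma 5 give $\mathbb E\,v(u')=o(1)$, where $v(u)=|u|^2(|u|^2-1)^2$.

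*Step 2: interpolate the phase.* Choose a Lipschitz function $\alpha(u,u')\in[-\pi,\pi]$ that equals $\arg(u/u')$ whenever $|u|,|u'|\ge\frac12$ and $|\arg(u/u')|\le\pi-\theta$. Its Lipschitz constant is $C_k$.

Let $\chi_1$ rise linearly from 0 to 1 over $r-h-3\le s\le r-3$, and let $\chi_2$ do so over $r-3\le s\le r-2$. Set

$$\mathcal U=(1-\chi_2)e^{i\chi_1\alpha}u'+\chi_2u,\qquad \psi=\sqrt{\rho_*}\,\mathcal U .$$

On the *strip* $V_\sigma\cap\{r-h-3<s\le r-2\}$, prepare the state of Lemma 2 with this field. By (2), its energy per cell is at most $C\lambda$ times the cell average of $|\xi\nabla\mathcal U|^2+v(\mathcal U)+o(1)$.

In the $h$ layers where the phase rotates, the expectation of this average is at most $C/h^2+C_k\mathfrak e(\Delta)$. The sum over these layers is acceptable because $1/h=\theta$.

On the seam, apart from terms $C_k\mathfrak e(\Delta)$, the integrand is at most a constant times

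$$(|u|-\sigma)^2+(|u'|-\sigma)^2+\mathbf 1\{uu'\neq0,\ |\arg(u/u')|>\pi-\theta\}.$$

The state $\omega$ is invariant under global phase rotations, and $u'$ is independent of $u$. The last event therefore has probability at most $\theta$. By (16), the seam energy is acceptable too.

*Step 3: attach the original states.* Keep the measured $\gamma$ on $V_\sigma\cap\{s>r-2\}$. Keep the measured $\omega$ outside $V_\sigma\cap\{s>r-h-3\}$.

On the kept sites, let $\chi$ vanish next to the strip and rise linearly to 1 within distance $\theta\xi$. In this thin layer, apply the single-site channel that transforms normal-ordered moments by

$$a\mapsto\chi a+(1-\chi)\psi,\qquad \kappa m\mapsto\chi^2\kappa m+2\chi(1-\chi)\psi a+(1-\chi)^2\psi^2 . \tag{17}$$

Its linear part has norm at most $\chi+2\chi(1-\chi)|\psi|/\kappa\le1$. It is therefore realized by beam splitters with vacuum inputs, followed by a displacement. At $\chi=0$ it produces the coherent boundary state of Lemma 2.

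The essential property of (17) is that

$$Q\mapsto\chi^2Q$$

exactly. The channel thus creates no two-body energy of order $\lambda^2$.

The image of $am$ is a bounded combination of $am$, $\psi a^2$, $\psi m$, $\psi^2a$ and $\psi^3$. The image of $m^2$ has a similar form, and $a^2=Q+\kappa m$. The image of $\nabla a$ is

$$\chi\nabla a+(1-\chi)\nabla\psi+(\nabla\chi)(a-\psi).$$

The extra terms in $\nabla m$ contribute $o(1)(P+\lambda^3)$ per site. Consequently, the new energy of the thin layer and its incident bonds is at most

$$C\sum\big(\langle P_x\rangle+\lambda^3\big)+C_k\lambda^2\sum\big\langle(a_x-\psi_x)^\dagger(a_x-\psi_x)\big\rangle+\text{acceptable terms},$$

where $P_x$ collects the terms of $P$ among kept sites that touch $x$.

The thin layer is a union of squares of side $\theta\xi$, and it occupies a fraction at most $C\theta$ of two cell layers. The first sum is acceptable by (9) and the splitting property. The second is acceptable by (15). The splitting property also covers the rest of the collar and the bonds leaving it.

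*Step 4: compare free energies.* Average over the outcomes, and put $O=\Lambda\setminus\big(\mathcal C\cup(V_\sigma\setminus Y_r)\big)$. Outside the collar, the resulting state has marginal $\gamma_{V_\sigma\setminus Y_r}\otimes\omega_O$.

By the Araki-Lieb inequality [15], its entropy is at least that of this marginal minus the entropy of the collar. The latter, multiplied by $T$, is acceptable by (13). The Gibbs variational principle now gives

$$-p_\Lambda(\nu_\sigma)|\Lambda|\le\mathcal F_{\nu_\sigma}(\gamma,V_\sigma\setminus Y_r)+\mathcal F_{\nu_\sigma}(\omega,O)+\lambda\mathcal R . \tag{18}$$

Order the sites of $\Lambda$. For every translate $O'$ of $O$, strong subadditivity [15] gives

$$\mathcal S(\omega_{O'})\ge\sum_{x\in O'}\mathcal S(x\mid\text{all earlier sites}).$$

Summing over translates yields $\mathcal S(\omega_O)\ge\mathcal S(\omega)|O|/|\Lambda|$. This is Shearer's argument [16].

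Since the bond terms are nonnegative, we also have $\omega(H_{\nu_\sigma}^O)\le\omega(H_{\nu_\sigma})|O|/|\Lambda|$. Hence $\mathcal F_{\nu_\sigma}(\omega,O)\le-p_\Lambda(\nu_\sigma)|O|$. Insert this into (18), and use $p_\Lambda\ge0$ and $|\Lambda|-|O|\le|V_\sigma|$. ∎

### C. The cost of an interface

An occupation configuration *realizes* a coloring if:

- every block of $\Gamma$ is bad;
- every block of $\partial\Gamma\cap V_\sigma$ is $\sigma$-good;
- $N^{V_0}\le\rho_0|V_0|$ and $N^{V_1}\ge\rho_1|V_1|$.

**Lemma 7.** For $\nu_0\le\nu\le\nu_1$, the Gibbs probability of realizing a given coloring is at most $\exp(-c\sqrt{\theta M}\,|\Gamma|)$.

*Proof.* With a constant $C_1$ chosen below, define the diagonal operator

$$X=\sum_\sigma(\nu_\sigma-\nu)\big(N^{V_\sigma}-\rho_\sigma|V_\sigma|\big)+\lambda\tau\sum_{S\in\Gamma}I_S-C_1\lambda kM\sum_\sigma\sum_{S\in\partial\Gamma\cap V_\sigma}d_\sigma(S).$$

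On every configuration that realizes the coloring,

$$X\ge\lambda(\tau-8C_1k\theta M)|\Gamma| . \tag{19}$$

*Step 1: reduce to a free energy.* Put $\beta=1/T$ and $\beta_0=1/(\lambda\sqrt M)<\beta$. The off-diagonal matrix elements of $H_\nu$ are nonpositive, so its world-line expansion has positive weights.

Conversion events do not change $X$. Let $J_{xy}$ be the largest change of $X$ caused by one hop across the bond $xy$. Along every path,

$$\beta_0X(0)\le\int_0^{\beta_0}X(t')\,dt'+\beta_0\sum_{\text{hops in }[0,\beta_0]}J_{xy}.$$

Let $\tilde H$ be $H_\nu-X$ with the hopping amplitudes on each bond multiplied by $e^{\beta_0J_{xy}}$. The path inequality and Hölder's inequality for traces give

$$\langle e^{\beta_0X}\rangle\le\frac{\operatorname{Tr}\big(e^{-\beta_0\tilde H}e^{-(\beta-\beta_0)H_\nu}\big)}{\operatorname{Tr}e^{-\beta H_\nu}}\le\Bigg(\frac{\operatorname{Tr}e^{-\beta\tilde H}}{\operatorname{Tr}e^{-\beta H_\nu}}\Bigg)^{\beta_0/\beta}. \tag{20}$$

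Only bonds between cells of $Y_{2M+1}$ have $J_{xy}\ne0$. One hop changes each $d_\sigma(S)$ by $O(\lambda/M^2)$, and $\nu_\sigma-\nu=o(\lambda^2)$. Thus $J_{xy}\le C_k\lambda^2/M$.

The one-particle trace inequality gives

$$\lambda\sum_{x\in\partial\Delta}N_x\le C(\lambda^2N^\Delta+K^\Delta).$$

Using (9), we obtain

$$\tilde H\ge H_\nu-X-C_k\lambda M^{-3/2}\sum_{\Delta\subset Y_{2M+1}}(1+e_\Delta). \tag{21}$$

*Step 2: cut at a random distance.* Let $\gamma$ be the Gibbs state of $\tilde H$. Split the torus into $Y_r$, $V_0\setminus Y_r$ and $V_1\setminus Y_r$. Drop the bonds between these regions and use subadditivity of the entropy. On $Y_r$, average over the four domino tilings and use (9) and (13). This gives

$$
\begin{aligned}
&\gamma\Big(H_\nu-\sum_\sigma(\nu_\sigma-\nu)N^{V_\sigma}\Big)-T\mathcal S(\gamma)\\
&\qquad\ge\sum_\sigma\mathcal F_{\nu_\sigma}(\gamma,V_\sigma\setminus Y_r)+\frac\lambda5\sum_{D\subset Y_r}\gamma(e_D)-o(\lambda)r^2|\Gamma| .
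\end{aligned}
\tag{22}
$$

Apply Lemma 6. In the spirit of De Giorgi's slicing method, average over $r$ with the distribution

$$\Pr(r\ge M+3+j)=e^{-jk/M},\qquad j=0,1,\dots$$

Then $\mathbb E\,r\le CM$ and $\mathbb E\,r^2\le CM^2$. The positive term in (22) becomes $\lambda\mathcal B/5$, where

$$\mathcal B=\sum_D\Pr(D\subset Y_r)\,\gamma(e_D).$$

For large $M$, this term absorbs all three losses that involve $e_D$:

- By (14), $\tau\sum_{S\in\Gamma}\gamma(I_S)\le\frac9{100}\mathcal B+o(1)|\Gamma|$.
- A domino meets a collar with probability at most $(C_k/M)\Pr(D\subset Y_r)$. The last term of $\mathcal R$ therefore averages to at most $C_k\mathcal B/M$.
- Dominoes in $Y_{2M+1}$ have $\Pr(D\subset Y_r)\ge e^{-k}$. The loss in (21) is therefore at most $C_k\lambda(\sqrt M|\Gamma|+M^{-3/2}\mathcal B)$.

It remains to bound the seam term of $\mathcal R$. A cell of $V_\sigma$ with $M<s\le2M$ lies in $\hat S$ for some $S\in\partial\Gamma\cap V_\sigma$, and it belongs to the seam with probability at most $k/M$. These cells contribute at most $CkM\sum_S\gamma(d_\sigma(S))$. We choose $C_1$ so that the last term of $X$ cancels this contribution. Seams beyond distance $2M$ contribute at most $Ce^{-k}M|\Gamma|$.

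Finally, convexity gives $p_\Lambda(\nu_\sigma)-(\nu_\sigma-\nu)\rho_\sigma\le p_\Lambda(\nu)$. Collecting these estimates and using $p_\Lambda\ge0$, we find

$$-T\ln\operatorname{Tr}e^{-\beta\tilde H}\ge-p_\Lambda(\nu)|\Lambda|-\lambda\big[CM(\theta+e^{-k})+C_k\sqrt M+o(1)\big]|\Gamma| .$$

Combine this with (19), (20) and Markov's inequality. The gain $\tau=cMk^{-2}$ exceeds twice the total error $CM(k^{-3}+e^{-k})+C_k\sqrt M+o(1)$ when $k$, $M$ and $1/\lambda$ are taken large in that order. Since $\beta_0\lambda\tau=c\sqrt{\theta M}$, the lemma follows. ∎

### D. The density jump

We can now prove part (b). Suppose that $p$ is differentiable at some $\nu$, with $p'(\nu)=\varrho\rho_*$ and $\eta\le\varrho\le1-\eta$. We shall derive a contradiction.

Differentiability and the exponential Markov inequality imply that $\varrho_\Lambda\to\varrho$ in probability as the torus grows. The mean density converges too, so $\nu_0<\nu<\nu_1$ on large tori.

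By Lemma 5, (10) and (14), the following statements hold together with probability at least $1/2$:

- $|\varrho_\Lambda-\varrho|\le\theta$;
- the fraction of bad blocks is at most $\theta^2$;
- the average of $(\varrho_\Delta-2)_+$ over all cells is at most $\theta^2$.

We associate a coloring with each such configuration. A *contour* is a connected component of bad blocks. Let $n_b$ be the total number of blocks, and choose $K_0$, depending only on $\theta$, so that $\sum_jj^2e^{-K_0j}\le\theta^2$.

Whenever the number of remaining contours of size $j$ is positive but smaller than $e^{-K_0j}n_b$, erase all of them as follows. Such contours have $j<K_0^{-1}\ln n_b$, so they do not wind around the torus. The outer boundary of each is connected [17], and therefore has a single type. Give that type to the contour and to everything it encloses.

Each size is erased at most once. The total fraction of recolored blocks is therefore at most $\theta^2$. Let $\Gamma$ be the union of the surviving contours, and let $V_\sigma$ be the set of blocks that now have type $\sigma$. The neighbors of surviving contours keep their original types.

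A $\sigma$-good block has $|\varrho_S-\sigma|\le9\theta$. The recolored blocks contain at most $3\theta^2\rho_*|\Lambda|$ particles, and the same holds for the bad blocks. Hence $|V_1|/|\Lambda|=\varrho+O(\theta)$, so both $V_0$ and $V_1$ have at least $\eta|\Lambda|/2$ sites. In particular $\Gamma\ne\emptyset$. Since $\theta\ll\eta$, we also have $\varrho_{V_0}\le10\theta$ and $\varrho_{V_1}\ge1-10\theta$. The configuration thus realizes this coloring.

There are at most $n_bC^j$ contours of size $j$, counting the possible types of their neighbors. By construction, the number $l$ of surviving contours of size $j$ is either zero or at least $e^{-K_0j}n_b$. Put $\tau'=c\sqrt{\theta M}$. Lemma 7 and $l!\ge(l/e)^l$ give

$$
\begin{aligned}
\frac12&\le\prod_{j\ge1}\Bigg(1+\sum_{l\ge\max(1,\,e^{-K_0j}n_b)}\frac{(n_bC^je^{-\tau'j})^l}{l!}\Bigg)-1\\
&\le\prod_{j\ge1}\Bigg(1+\sum_{l\ge1}\big(eC^je^{(K_0-\tau')j}\big)^l\Bigg)-1 .
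\end{aligned}
$$

For large $M$, the last expression is smaller than $1/4$. This is the required contradiction.

A convex function is differentiable at all but countably many points. The density $p'$ increases from $0$ to $\infty$, and it avoids $[\eta\rho_*,(1-\eta)\rho_*]$ wherever it exists. It must therefore jump across this entire interval at a single point $\nu_c$.

The finite-volume chemical potentials with density $\rho_*/2$ converge to $\nu_c$. Lemma 5 then gives $\nu_c=\nu_*+o(\lambda^2)$. Applying Lemma 5 and (10) at $\nu_c+\lambda^3$ gives $p'_+(\nu_c)\le(1+o(1))\rho_*$.

All bounds are uniform in $T$. As $T\to0$, the pressures converge. Along a subsequence on which $\nu_c(T)$ converges, the supporting lines and the density bound at $\nu_c+\lambda^3$ pass to the limit. This proves (b) at $T=0$ as well. ∎

The same estimates describe the dense phase. Consider large tori with $T>0$ and $0<\nu-\nu_c=o(\lambda^2)$. By (8), a fraction $1-o(1)$ of the particles in each cell occupies one atomic orbital. By (9), $\langle Q_x^\dagger Q_x\rangle=O(\lambda^3)$. On the other hand, $H_0\ge0$ and $\langle H\rangle=o(\lambda^3|\Lambda|)$ imply $\langle n_x^m\rangle\ge c\lambda^2$. The molecular field is thus locked to $a_x^2/\kappa$, with relative mean-square error $O(\lambda)$.

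Table I summarizes the transitions.

| Detuning | Temperature | Order | Chemical potential $\mu_c$ | Density jump |
|---|---|---|---|---|
| $\delta\ge\delta_*$ | $T=0$ | Continuous | $-4t_a$ | $0$ |
| $\delta=\delta_*-\lambda$, small $\lambda>0$ | $0\le T\le\lambda^2/(\ln\lambda)^2$ | First | $-4t_a-\dfrac{\lambda^2(1+o(1))}{4b\kappa^4}$ | $\dfrac{\lambda(1+o(1))}{2b\kappa^2}$ |

*Table I. The low-density transition on the two sides of $\delta_*$.*

## VI. Conclusion

For every choice of positive couplings, the two-dimensional atom-molecule Bose-Hubbard model has a quantum first-order transition that persists at positive temperature. Its line ends exactly at the detuning (1). Near that point, the position and size of the jump are determined by the full three-body problem. Beyond it, the transition out of the vacuum is continuous, so the first-order rule proposed in Ref. [1] does not hold along the whole vacuum boundary.

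The theorem concerns the low-density transition. It does not decide the order of the transition out of the Feshbach insulator at filling two, where the thermal signal of Ref. [1] was observed. It establishes local coherence of the liquid, but not a Berezinskii-Kosterlitz-Thouless phase. The density on the dilute side is shown to be $o(\lambda)$, and we have not proved that it vanishes exactly at $T=0$. The threshold $\lambda_0$ is not explicit, and we do not expect the temperature range to be optimal.
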